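\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\bK}{\mathbf K}
\newcommand{\bt}{\mathbf t}\newcommand{\fb}{\mathfrak b}
\newcommand{\VF}{\mathrm{VF}}\newcommand{\VG}{\mathrm{VG}}\newcommand{\RR}{\mathrm R}
\newcommand{\CM}[1]{\mathcal C^{\mathrm{exp}}_{M,#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ordalt}{\overline{ord}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
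\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\title[The image of the motivic Mellin transform]{The image of the motivic Mellin transform on local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions of motivic class on local fields are Mellin transforms. Such a function is the transform of a distribution of motivic class exactly when it depends only on the character described by its arguments, and this dependence is unaffected by small changes of the uniformizer. As a consequence, Mellin inversion of $L^1$ and $L^2$ functions stays within the class. The results are uniform in large residue characteristic and hold on each $p$-adic field. The property of being such a transform transfers between local fields with the same residue field of large characteristic.
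\end{abstract}

\maketitle

\section{Introduction}

Since the work of Tate \cite{Tate} and Igusa \cite{Igusa}, the Mellin transform on a non-archimedean local field $K$ has been used in two directions. It attaches to a function on $(K^\times)^n$ a function of a character, and by inversion one turns information about the latter into information about the former. To use the second direction within a given class of functions, one has to know the image of the transform.

For the additive Fourier transform this is well understood in motivic integration. The constructible exponential functions of Cluckers and Loeser \cite{CLoes,CLexp} are stable under Fourier transform, and the inverse transform is again a Fourier transform. There are versions for all $p$-adic fields \cite{CH}, for $L^2$ functions \cite{CGH} and for distributions \cite{CHLR}. Multiplicative characters of arbitrary depth were brought into the theory by Cluckers, Loeser, Nguyen and Vermeulen \cite{CLNV}. They construct a motivic Mellin transform, prove that it is injective, and leave open the description of its image. They also prove a transfer principle for bounded depths, between fields whose residue rings agree to a high level, and they ask in \cite[Section 9.3]{CLNV} whether isomorphic residue fields suffice.

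The purpose of this paper is to describe the image, at the level of functions on local fields. In \cite{CLNV} a character $\omega$ is presented by depths $\lambda_i$, characters $\chi_{\lambda_i}$ of residue rings, numbers $T_i$ and a uniformizer $\pi$. A Mellin transform depends only on $\omega$, also when $\pi$ is slightly moved. We call a function with this property \emph{intrinsic}, and we prove that this is the only obstruction: every intrinsic function of the class of \cite{CLNV} is the Mellin transform of a distribution of motivic class (Theorem \ref{thm:image}). If it is the transform of any $L^1$ function at all, or if it is square integrable, then it is the transform of a function of motivic class (Theorem \ref{thm:inv}). In large residue characteristic, being intrinsic depends only on the residue field. For this last point we answer the above question on transfer (Theorem \ref{thm:transfer}).

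The difficulty is that inversion produces sums over residue rings of unbounded depth $\lambda$. These rings see the cross-section $j\mapsto\pi^j$, which is not definable without $\lambda$. We show that a depth can be eliminated whenever the function is locally constant in $\pi$, uniformly in that depth (Theorem \ref{thm:elim}). The idea is to move $\pi$ so as to destroy all deep cancellations between its powers. No uniform bound can be obtained in this way, since $\pi^j$ hardly moves when $j$ is very divisible by $p$. We therefore do it only along a sparse sequence in the value group, and then extrapolate using the rigidity of exponential polynomials.

Our statements concern specializations to local fields, with integrability in the measure theoretic sense. We make no claim about the abstract Grothendieck rings of \cite{CLNV}. The functions and distributions being transformed are complex valued, and may depend on definable parameters, further depths and further characters.

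The paper is organized as follows. Section \ref{sec:results} fixes the framework, states the results and gives two examples showing their limits. Section \ref{sec:QE} describes formulas and functions by means of the cross-section. Section \ref{sec:char} reduces to functions without characters. The core of the argument is Section \ref{sec:unif}. The proofs are completed in Section \ref{sec:proofs}.

\section{Mellin transforms on local fields}\label{sec:results}

\subsection{Notation and set-up}
Let $K$ be a non-archimedean local field, with valuation ring $\cO$, maximal ideal $\cM$ and residue field $k_K$ of cardinality $q$ and characteristic $p$. Put $U^\rho=1+\cM^\rho$ for $\rho\ge1$. Put $\RR_t=\cO/\cM^{t+1}$ for $t\geq0$ and $\RR_t=\{0\}$ for $t<0$. Given a uniformizer $\pi$, let $\ac_t(x)$ be the class of $x\pi^{-\ord x}$ in $\RR_t$, with $\ac_t(0)=0$. Let $\ordalt$ be the valuation, modified by $\ordalt 0=0$. For $t\ge0$ write
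\[
\rv_t(x)=(\ordalt x,\ac_t x),
\]
so that $\rv_t(x')=\rv_t(x)$ if and only if $x'\in xU^{t+1}$. These maps are applied to tuples coordinatewise.

We recall the language of \cite{CLNV}. Let $\Lambda$ be a finite set of constant symbols for the value group, called \emph{depths}. A \emph{basic term} over $\Lambda$ is built with $+,-,\max$ from $0$, $1$, the depths and the $\ordalt N$ for integers $N$. The language $\cL_D(\Lambda)$ has a valued field sort $\VF$, a Presburger sort $\VG$ and a ring sort $\RR_t$ for each basic term $t$. It contains $\ordalt$, the $\ac_t$ and the projections between the $\RR_t$. For a tuple $\bt$ of basic terms, $\RR_\bt$ is the corresponding product. The reduction $\cO\to\RR_t$ and the map $\NN\to\RR_t$, $j\mapsto\pi^j$, are definable.

A \emph{structure} is a triple $\bK=(K,\pi,\mu)$, where $\mu\in\ZZ^\Lambda$ gives the values of the depths. The characteristic of $K$ is always assumed to be zero, or large in terms of the formulas at hand. A statement holds \emph{near} $\bK$ if it holds in $(K,\pi',\mu)$ for all $\pi'$ in some neighbourhood of $\pi$. A formula contains only finitely many $\ac_t$, so it defines the same set in all structures near $\bK$.

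Our results hold in each of the following two \emph{settings}.
\begin{itemize}
\item[(U)] All structures for which $p$ exceeds a bound depending only on the given formulas. Both mixed and equal characteristic are allowed.
\item[(F)] All structures $(K,\pi,\mu)$ with $(K,\pi)$ fixed and $K$ of characteristic zero. Here $p$ and the ramification are arbitrary.
\end{itemize}

\subsection{Functions on a definable set}
Let $\psi$ run over the additive characters of $K$ which are trivial on $\cM$ but not on $\cO$. For each basic term $t$, let $\chi_t$ run over the characters of $\RR_t^\times$, extended by zero. Let $T=(T_1,\dots,T_n)$ be indeterminates.

\begin{defn}
For an $\cL_D(\Lambda)$-definable set $X$, let $\CM\Lambda(X)$ be the ring of $\CC(T)$-valued functions of $\bK$, $x\in X$, $\psi$ and $(\chi_t)_t$ generated by the $1/(1-q^aT^b)$, with integers $a<0$ and $b\in\ZZ^n$, and by the sums
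\begin{equation}\label{eq:gen}
\sum_{\xi\in Z_x}\alpha_1\cdots\alpha_l\,q^\beta\,T^\gamma\,\psi(g)\prod_i\chi_{t_i}(h_i).
\end{equation}
Here $Z\subset X\times\RR_\bt$ is definable. The $\alpha_i,\beta,\gamma,h_i$ are definable functions on $Z$ with values in $\ZZ,\ZZ,\ZZ^n,\RR_{t_i}$, and $g:Z\to K/\cM$ has a graph whose preimage in $Z\times K$ is definable. Omitting $T$ gives the subring $\cE_\Lambda(X)$. Omitting also all characters gives $\cC_\Lambda(X)$.
\end{defn}

These are the functions of \cite[Section 2.3]{CLNV}, taken uniformly in $K$, except that we also allow negative entries in $b$. Every element is a finite sum of terms \eqref{eq:gen}, each multiplied by a product of generators of the first kind. The rings are stable under definable pull-back, extension by zero and summation over residue rings.

They also contain $\QQ$. Indeed, the unordered bases $\{\ell_1,\dots,\ell_d\}$ of the space of linear forms on $k_K^d$ are coded definably by the polynomials $\prod(1+\ell_i)$. Their number is $q^{d^2}\prod_{i=1}^d(1-q^{-i})/d!$, and the numerator is invertible.

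\subsection{Results on the image}\label{subs:image}
Let $\Omega$ be the group of unitary characters of $(K^\times)^n$. For $m\ge0$ put $V_m=(U^{m+1})^n$, and let $\Omega_m$ be the compact group of characters trivial on $V_m$. We use the measure $d^\times x=dx/|x_1\cdots x_n|$, which gives $V_m$ volume $q^{-n(m+1)}$. Its density with respect to the measure $dx$ of \cite{CLNV} is an invertible function of the class.

A \emph{distribution} $\Theta$ is a finitely additive complex function on the compact open subsets of $(K^\times)^n$. Its Mellin transform is
\[
\MM(\Theta)(\omega)=\sum_{j\in\ZZ^n}\int_{\ord x=j}\omega\,d\Theta,
\]
provided the series converges absolutely for all $\omega\in\Omega$. Then, with $d\omega$ the Haar probability measure,
\begin{equation}\label{eq:inv}
\Theta(xV_m)=\int_{\Omega_m}\MM(\Theta)(\omega)\,\omega(x)^{-1}d\omega.
\end{equation}
Conversely, consider a function on $\Omega$ with an absolutely convergent Fourier series on each connected component. By orthogonality of characters, \eqref{eq:inv} defines a distribution with this function as Mellin transform.

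Let $Y$ be $\cL_D(\Lambda)$-definable. By \emph{parameters} we mean $y\in Y$, $\psi$, and the $\chi_t$ with $t$ over $\Lambda$. A family of distributions indexed by the parameters is \emph{of class $\cE_\Lambda$} if
\[
\Theta(xV_m)=B(y,x,m)\quad\text{for some }B\in\cE_\Lambda(Y\times(\VF^\times)^n\times\NN).
\]
This is the multiplicative form of the notion from \cite{CHLR}.

As in \cite{CLNV}, take new depths and put $\Lambda'=\Lambda\sqcup\{\lambda_1,\dots,\lambda_n\}$. The \emph{Mellin variables} are $\lambda\in\NN^n$, $T\in(S^1)^n$ and the $\chi_t$ with $t$ not over $\Lambda$. Together with a uniformizer they determine
\[
\omega(x)=\prod_{i=1}^nT_i^{\ord x_i}\chi_{\lambda_i}(\ac_{\lambda_i}x_i),
\]
and every $\omega\in\Omega$ arises in this way.

\begin{defn}
Call $G\in\CM{\Lambda'}(Y)$ \emph{intrinsic} at $\bK=(K,\pi,\mu)$, with $\mu\in\ZZ^\Lambda$, if there is a single function $\widehat G$ of the parameters and of $\omega\in\Omega$ such that $G=\widehat G(\omega)$ holds near $\bK$, identically in the parameters and the Mellin variables.
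\end{defn}

\begin{thm}[Image of the Mellin transform]\label{thm:image}
Let $G\in\CM{\Lambda'}(Y)$. In each setting there is $B\in\cE_\Lambda(Y\times(\VF^\times)^n\times\NN)$ such that the following are equivalent for every structure $\bK$ of the setting.
\begin{itemize}
\item[(a)] $G$ is intrinsic at $\bK$.
\item[(b)] Near $\bK$, the function $B$ defines a family of distributions with Mellin transform $G$.
\item[(c)] Near $\bK$, $G$ is the Mellin transform of some family of distributions of class $\cE_\Lambda$.
\end{itemize}
In setting {\rm(U)}, whether they hold depends only on $k_K$ and $\mu$.
\end{thm}

\begin{thm}[Mellin inversion]\label{thm:inv}
In the same situation there is $F\in\cE_\Lambda(Y\times(\VF^\times)^n)$ with the following properties, whenever $G$ is intrinsic at $\bK$ and for each value of the parameters.
\begin{enumerate}
\item Outside the zero set of a nonzero polynomial, the distribution from {\rm(b)} equals $F\,d^\times x$, and for $m$ large in terms of $x$,
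\[
F(x)=q^{n(m+1)}\int_{\Omega_m}\widehat G(\omega)\,\omega(x)^{-1}d\omega.
\]
\item If $\widehat G$ is the Mellin transform of some $L^1$ function, then $F$ is $L^1$ and $\widehat G=\MM(F\,d^\times x)$.
\item If $\widehat G\in L^2(\Omega)$, then $F$ is $L^2$ with Plancherel transform $\widehat G$.
\end{enumerate}
\end{thm}

Thus $G$ is the transform of an $L^1$, resp.\ $L^2$, function of class $\cE_\Lambda$ if and only if it is intrinsic and lies in the Fourier algebra of $\Omega$, resp.\ in $L^2(\Omega)$.

\subsection{Results on depths and transfer}
The main ingredient says when depths can be turned into ordinary integer variables.

\begin{thm}[Elimination of depths]\label{thm:elim}
Let $X$ be $\cL_D(\Lambda)$-definable, and let $H\in\cE_{\Lambda'}(X)$ involve $\chi_t$ only for $t$ over $\Lambda$. In each setting there is $H^\flat\in\cE_\Lambda(X\times\ZZ^n)$ with the following property, for every $\bK$ of the setting. If $H$, as a function of $x$, of $\lambda\in\ZZ^n$ and of the characters, is the same in all structures near $\bK$, then $H(x)=H^\flat(x,\lambda)$ near $\bK$.
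\end{thm}

The last assertion of Theorem \ref{thm:image} also uses the next result. It shows that in \cite[Theorem 9.2.2]{CLNV} one can take $A'=0$ and drop the bound $A$ on the depths. In particular it compares $\QQ_p$ with $\FF_p(\!(t)\!)$.

\begin{thm}[Transfer]\label{thm:transfer}
For $G\in\CM\Lambda(X)$ there is $N$ such that, for $p>N$, whether $G$ vanishes in $(K,\pi,\mu)$ for all $x$, $\psi$ and $(\chi_t)_t$ depends only on $k_K$ and $\mu$.
\end{thm}

\subsection{Examples}
Take $n=1$, $\Lambda=\emptyset$ and $Y$ a point.

\begin{example}
It is necessary to move the uniformizer. The characteristic function of $A_\pi=\bigcup_{j\ge0}\pi^jU^{j+1}$ is $L^1$, with Mellin transform
\[
G=q^{-\lambda-1}\sum_{j=0}^{\lambda}T^j\sum_{\xi\in U^{j+1}/U^{\lambda+1}}\chi_\lambda(\xi)+\frac{q^{-\lambda-2}T^{\lambda+1}}{1-q^{-1}T}.
\]
This lies in the class, since $j$ is coded by $\pi^j\in\RR_\lambda$. For fixed $\pi$ it depends only on $\omega$. But $A_{\pi u}\ne A_\pi$ for $1\ne u\in U^1$, as one sees by taking $j$ large and prime to $p$. So $G$ is nowhere intrinsic and is not in the image.
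\end{example}

\begin{example}\label{ex:2}
The two settings cannot be merged. On $\QQ_2$,
\[
G=q^{-\lambda-1}\sum_{\xi\in\RR_\lambda}\chi_\lambda\bigl(1+(\pi-2)\xi\bigr)
\]
is the transform of the Haar probability measure on $1+(\pi-2)\ZZ_2$. It is intrinsic at each $\pi\neq2$. No single $B$ serves for all these $\pi$, because $B$ is independent of $\pi$ near $2$.
\end{example}

\section{Quantifier elimination}\label{sec:QE}

\subsection{Known results}
Let $\cL_0$ be the generalized Denef--Pas language of \cite{CH}. It is the part of $\cL_D(\emptyset)$ whose residue sorts are the $\RR_{\ord N}$ with $N\ge1$. Let $\cC_0$ be the corresponding class of functions without characters. We use the following facts. In a tuple $(x,v)$, the letter $x$ stands for all the valued field variables.

\begin{itemize}
\item[(Q1)] Every $\cL_D(\Lambda)$-formula in $(x,v)$ is equivalent to $\theta(\rv_tP(x),v)$, for a tuple $P$ of polynomials over $\ZZ$, a basic term $t\ge0$ and a formula $\theta$. Hence every function of class $\cC_\Lambda$ is $f(\rv_tP(x),v)$ with $f$ of class $\cC_\Lambda$. The same holds for $\cL_0$ and $\cC_0$, with $t=\ord N$. This is elimination of field quantifiers in henselian fields of characteristic zero \cite{Bas,Fle}, and it extends to large characteristic by compactness. See also \cite[Section 6]{CLNV} and \cite[Section 5]{CH}.
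\item[(Q2)] An $\cL_0$-definable subset of $X\times\VF$ with fibers of bounded cardinality over $X$ is in definable bijection over $X$ with a subset of some $X\times\RR_\bt$. This follows from cell decomposition \cite[Section 5]{CH}.
\item[(Q3)] In each setting, an $\cL_0$-definable subset of $\ZZ^d\times\RR_\bt$ is a finite union of products of a Presburger set and a definable subset of $\RR_\bt$. In setting (U), the latter is given by a ring formula on $k_K$. See \cite{Pas1,Pas2}.
\item[(Q4)] If $f\in\cC_0(X\times\VF^r\times\ZZ^s)$, there is a function in $\cC_0(X)$ which equals the integral of $f$ over $K^r\times\ZZ^s$ wherever this converges absolutely. See \cite[Theorem 4.1.1]{CH} and \cite[Section 1]{CGH}.
\end{itemize}

\subsection{Description of formulas}
Let $\cL_s$ be $\cL_0$ with a symbol for the cross-section $\gamma\mapsto\pi^\gamma$. The model theory of cross-sections goes back to Ax and Kochen \cite{AK}, and Yin \cite{Yin} studies integration with sections in algebraically closed valued fields. We derive the explicit statements that we need.

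Put $[a]=\pi^{\ordalt a}$. A \emph{term} in $x$ is built from $x$ and $1$ by ring operations and $[\,\cdot\,]$. Any finite set of terms is contained in a \emph{chain}, by which we mean a sequence
\[
P_i=Q_i(x,[P_1],\dots,[P_{i-1}]),\qquad Q_i\in\ZZ[x,Y_1,\dots,Y_{i-1}],\quad 1\le i\le e.
\]
A \emph{chain map} is a map $\zeta(x)=\rv_\nu(P_1,\dots,P_e)\in\ZZ^e\times\RR_\nu^e$ with $\nu=\ord N$. By induction on $i$,
\begin{equation}\label{eq:chain}
\zeta(x)=(\gamma,\xi)\iff\rv_\nu Q(x,\pi^\gamma)=(\gamma,\xi).
\end{equation}

\begin{lem}\label{lem:merge}
Given terms $a_1,\dots,a_l$ in $x$, there is a finite tuple $P$ of terms such that, for each basic term $t\ge0$, the element $\rv_t\bigl(\sum a_i(x)\pi^{\delta_i}\bigr)$ is an $\cL_D(\Lambda)$-definable function of $\rv_tP(x)$ and $\delta\in\ZZ^l$. For $t=\ord N$ this function is $\cL_0$-definable.
\end{lem}

\begin{proof}
We use induction on $l$, as in the usual proof that a cross-section has the Mann property. Include the $a_i$ in $P$, so that the following cases can be told apart definably. If some $a_i(x)$ is zero, omit it. Suppose that none is. If the numbers $\ord a_i+\delta_i$ are distinct, the sum has the same $\rv_t$ as $\sum b_i$, for any $b_i$ with $\rv_tb_i=(\ord a_i+\delta_i,\ac_ta_i)$. If two of them coincide, say the first two, then
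\[
a_1\pi^{\delta_1}+a_2\pi^{\delta_2}=\bigl(a_1[a_2]+a_2[a_1]\bigr)\pi^{\delta_1-\ord a_2},
\]
and there is one summand fewer.
\end{proof}

\begin{prop}\label{prop:QE}
Every $\cL_s$-formula in $(x,v)$ is equivalent to $\theta(\zeta(x),v)$, for a chain map $\zeta$ and an $\cL_0$-formula $\theta$.
\end{prop}

\begin{proof}
Conditions of this form are stable under Boolean operations and under quantification over $v$. If $\varphi$ is an $\cL_0$-formula, the condition $\varphi(x,\pi^\gamma,v)$ on $(x,\gamma,v)$ has this form, by (Q1) and Lemma \ref{lem:merge}. This covers $\cL_0$-formulas and the graph of the cross-section. Conversely, by \eqref{eq:chain}, every condition $\theta(\zeta(x),v)$ can be written as $\exists\gamma\,\varphi(x,\pi^\gamma,v)$ with $\varphi$ in $\cL_0$. An existential quantifier over $\VF$ can then be absorbed into $\varphi$.
\end{proof}

\begin{cor}\label{cor:closed}
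In each setting the following hold.
\begin{enumerate}
\item For a polynomial $W$ over $\ZZ$ and a basic term $t\ge0$, the map $\gamma\mapsto\rv_tW(\pi^\gamma)$ is $\cL_D(\Lambda)$-definable.
\item An $\cL_s$-definable set without valued field coordinates is $\cL_0$-definable.
\end{enumerate}
\end{cor}

\begin{proof}
It suffices to define $\rv_tP$ for a term $P$ without variables, and to do so in $\cL_0$ when $t=\ord N$. In setting (U), $P$ is a fixed integer, by induction on its construction. In setting (F), $P=h(\pi)$ for some polynomial $h$ over $\ZZ$. If $P\neq0$ has valuation $d$, then $\rv_tP=\rv_th(y)$ for every $y$ with $\rv_{t+\ord p^d}(y)=(1,1)$.
\end{proof}

\subsection{Description of functions}
Let $\Phi$ be of class $\cC_\Lambda$ on a product of sorts. Regard the depths as integer variables. Replace each coordinate in a ring $\RR_t$ by one in $K$, using $\cO\to\RR_t$ and extension by zero. For each $(K,\pi)$ this gives a function on some $K^r\times\ZZ^s$, the \emph{lift} of $\Phi$.

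\begin{prop}\label{prop:normal}
The lift of $\Phi$ equals $f(\zeta(x),v)$, for a chain map $\zeta$ and a function $f$ of class $\cC_0$.
\end{prop}

\begin{proof}
Lifts of $\cL_D(\Lambda)$-definable sets are $\cL_s$-definable, since $a/[a]$ lifts $\ac_t(a)$. A sum over $\RR_t$ is $q^{\max(t+1,0)}$ times an integral over $\cO$. By Proposition \ref{prop:QE}, it therefore suffices to treat an absolutely convergent integral
\[
I(x,v)=\int f_0(\zeta_0(x,z),v)\,dz,
\]
with $f_0$ of class $\cC_0$ and $\zeta_0$ a chain map, given by polynomials $Q_i(x,z,Y)$. Let $f_1(x,z,Y,v)$ be $f_0(\rv_\nu Q(x,z,Y),v)$ if $\ordalt Y_i=\ordalt Q_i(x,z,Y)$ for all $i$, and zero otherwise. Then $f_1$ is of class $\cC_0$. For each $(x,z)$, the condition holds at $Y=\pi^\gamma$ for exactly one $\gamma$. Hence
\[
I(x,v)=\sum_{\gamma\in\ZZ^e}\int f_1(x,z,\pi^\gamma,v)\,dz,
\]
with absolute convergence. By (Q4), the inner integral is $f_2(x,\pi^\gamma,v)$ with $f_2$ of class $\cC_0$. By (Q1) and Lemma \ref{lem:merge}, this is $f_3(\zeta(x),\gamma,v)$, with $f_3$ of class $\cC_0$ and $\zeta$ a chain map. Apply (Q4) to the sum of $f_3$ over $\gamma$.
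\end{proof}

\section{Removing and restoring characters}\label{sec:char}

\subsection{Kernels}
As in the proofs of transfer in \cite{CLexp,CLNV}, we remove characters by Fourier inversion. Let $X$ be a product of sorts. Call a function $\Phi(x,w,u)$ on $X\times K\times\RR_\bt$ \emph{balanced} if it depends only on $w$ modulo $\cM$ and has sum zero over each coset of $\cO/\cM$ in $K/\cM$.

\begin{lem}\label{lem:kernel}
Let $H\in\cE_\Lambda(X)$, and let $\bt=(t_i)_i$ list the distinct terms whose characters occur in $H$. There is a balanced $\Phi\in\cC_\Lambda(X\times\VF\times\RR_\bt)$, with finite support in $K/\cM\times\RR_\bt^\times$ for each $x$, such that
\begin{equation}\label{eq:kernel}
H(x)=\sum_{w\in K/\cM}\ \sum_{u\in\RR_\bt^\times}\Phi(x,w,u)\,\psi(w)\prod_i\chi_{t_i}(u_i).
\end{equation}
The values of $H(x)$ for all characters determine $\Phi(x,\cdot,\cdot)$, in a way that does not involve $\pi$. We call $\Phi$ the \emph{kernel} of $H$.
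\end{lem}

\begin{proof}
Consider a sum \eqref{eq:gen}. By multiplicativity, and after shrinking $Z$, we may assume that each $\chi_{t_i}$ occurs exactly once and that the $h_i$ are units. Let $\Phi_0$ be the sum of $\alpha_1\cdots\alpha_lq^\beta$ over the $\xi\in Z_x$ with $h=u$ and $g\equiv w\bmod\cM$. Define $\Phi_1$ likewise, with $g\equiv w\bmod\cO$. Then $\Phi_0-q^{-1}\Phi_1$ is as required. Finally, the Fourier transform of $\Phi(x,\cdot,\cdot)$ on the discrete group $K/\cM\times\RR_\bt^\times$ vanishes at characters trivial on $\cO/\cM$, and is given by $H$ at all others.
\end{proof}

\subsection{From kernels back to functions}
For definable functions $c:Z\to\VF$ and $\delta:Z\to\ZZ$ and for $\eta\in\RR_t$, viewed as a subset of $\cO$, put $\fb(z,\eta)=c(z)+\pi^{\delta(z)}\eta$. This is an $\cL_D(\Lambda)$-definable family of balls.

\begin{lem}\label{lem:balls}
Given $\Psi\in\cC_\Lambda(Z\times\VF)$, there is a function in $\cC_\Lambda(Z\times\RR_t)$ which gives the value of $\Psi(z,\cdot)$ on $\fb(z,\eta)$ whenever $\Psi(z,\cdot)$ is constant on that ball.
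\end{lem}

\begin{proof}
We may assume $t\ge-1$. By (Q1), write $\Psi=f(z,\rv_{t_1}P(z,w))$. Let $d$ be the sum of the degrees of the $P_i$ in $w$, and put
\[
t_2=t+1+\ord d!+t_1,\qquad \kappa=\delta(z)+t+1+\ord d!.
\]
For $\eta'\in\RR_{t_2}$ above $\eta$, consider the sub-balls $\fb(z,\eta'+b\pi^{t+1})$ for $b=0,\dots,d$, and pick a point $w_b$ in each. Then $\ord(w_b-w_{b'})\le\kappa$ for $b\ne b'$. The nonzero polynomials $P_i(z,\cdot)$ have at most $d$ roots $\alpha$ in an algebraic closure. So for some $b$ one has $\ord(w_b-\alpha)\le\kappa$ for all these roots. Points $w$ of the $b$-th ball satisfy $\ord(w-w_b)\ge\kappa+t_1+1$, so $\rv_{t_1}P(z,\cdot)$ is constant on that ball.

Take the least $b$ for which $\rv_{t_1}P(z,\cdot)$ is constant on the $b$-th ball. The constant is a definable function of $(z,\eta')$. Insert it in $f$ and average over the $q^{t_2-t}$ elements $\eta'$ above $\eta$.
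\end{proof}

\begin{lem}\label{lem:restore}
For $\Phi\in\cC_\Lambda(X\times\VF\times\RR_\bt)$ there is $H\in\cE_\Lambda(X)$ such that \eqref{eq:kernel} holds, with a finite sum, in every structure in which $\Phi$ is balanced.
\end{lem}

\begin{proof}
By (Q1), $\Phi$ depends on $w$ only through some $\rv_{t'}P(x,w)$. Let $d$ bound the degrees in $w$, and put $t=t'+\ord d!$. Let $C_x\subset K$ consist of the means of the roots of the irreducible factors over $K$ of the nonzero $P_i(x,\cdot)$. This set is definable in the ring language and has bounded cardinality.

Suppose $\Phi(x,w,u)\ne0$. As $\Phi$ is balanced, $\rv_{t'}P(x,\cdot)$ is not constant on $w+\cO$. So some root $\alpha$ satisfies $\ord(w-\alpha)\ge-t'$. All conjugates of $\alpha$ over $K$ do too, and their mean $c\in C_x$ satisfies $\ord(w-c)\ge-t$.

The support in $K/\cM$ is thus covered by the cosets $w=c+\pi^{-t}\eta$, with $c\in C_x$ and $\eta\in\RR_t$. The number of ways to write $w$ in this form is a bounded definable function, and we can divide by it since our rings contain $\QQ$. By (Q2), $C_x$ is parametrized by residue ring variables. By Lemma \ref{lem:balls}, the value of $\Phi$ on $c+\pi^{-t}\eta$ is of class $\cC_\Lambda$. Summing over $c$, $\eta$ and $u$ gives $H$.
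\end{proof}

\section{Changing the uniformizer}\label{sec:unif}

In this section we fix a function
\[
\Phi_\pi(x,v,\mu)=f(\zeta_\pi(x),v,\mu),\qquad x\in K^r,\ v\in\ZZ^s,\ \mu\in\ZZ^\Lambda,
\]
with $f$ of class $\cC_0$ and $\zeta$ a chain map, given by $Q_1,\dots,Q_e$ and $\nu$. The index records the uniformizer. Call $(K,\pi,\mu)$ \emph{steady} if $\Phi_{\pi'}(\cdot,\cdot,\mu)=\Phi_\pi(\cdot,\cdot,\mu)$ for all $\pi'$ near $\pi$. Our aim is the following.

\begin{prop}\label{prop:descent}
In each setting, there is a function in $\cC_\Lambda(\VF^r\times\ZZ^s)$ which equals $\Phi_\pi(\cdot,\cdot,\mu)$ in every steady structure of the setting.
\end{prop}

\subsection{Avoiding cancellations}
View each $Q_i$ as a polynomial in $Y$ over $\ZZ[x]$. Let $a(x)$ be the tuple of all sums of some of the coefficients of one $Q_i$. For $\rho\ge1$ write $x'\sim_\rho x$ if $\rv_{\rho-1}a(x')=\rv_{\rho-1}a(x)$. This relation does not depend on $\pi$, and it is $\cL_0$-definable in $(x,x',\rho)$. Affine functions of $j$ are understood to have integer coefficients.

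\begin{lem}\label{lem:move}
Fix $K$, $\pi$ and $\rho_0\ge1$. Let $(x_j)_{j\in\NN}$ be points of $K^r$ such that $\ordalt a(x_j)$ is an affine function of $j$. Then there are an integer $\rho$, an infinite set $J\subset\NN$ and uniformizers $\pi_j\in\pi U^{\rho_0}$ such that
\[
\zeta_{\pi_j}(x')=\zeta_{\pi_j}(x_j)\quad\text{for all $j\in J$ and }x'\sim_\rho x_j.
\]
\end{lem}

\begin{proof}
Enlarge $\rho_0$ so that $U^{\rho_0}$ is a torsion-free $\ZZ_p$-module. Start with $\rho=\rho_0$, $\pi_j=\pi$, and an infinite set $J$ converging in $\ZZ_p$ to some $j_\infty\notin\QQ$. By induction on $i$ we modify these data so that the following holds for $h\le i$. For $j\in J$, the set $P_hU^{\nu+1}$ is the same for all
\begin{equation}\label{eq:range}
x'\sim_\rho x_j,\qquad\pi'\in\pi_jU^\rho,
\end{equation}
and $\ordalt P_h$ is an affine function of $j$. The case $i=e$ proves the lemma.

Assume this for $i$. In the range \eqref{eq:range}, grouping monomials gives
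\[
P_{i+1}=\sum_{h=1}^la_h(x')\,\pi'^{\,n_h(j)},
\]
where the $a_h$ are entries of $a$ and the $n_h$ are distinct affine functions. Shrink $J$ so that each $a_h(x_j)$ vanishes for all $j\in J$ or for none, and drop the vanishing summands. If no summand is left, there is nothing to do.

Otherwise put $\varpi=1+\pi^\rho$. The $p$-adic integers $n_h(j_\infty)$ are distinct, because $j_\infty$ is irrational. So the elements $\varpi^{n_h(j)}$ tend to distinct limits along $J$. After removing finitely many $j$, the Vandermonde determinant
\[
\det\bigl(\varpi^{b\,n_h(j)}\bigr)_{0\le b<l,\ 1\le h\le l}
\]
has a finite valuation $d$ independent of $j$. Put $\kappa_j=\min_h(\ord a_h(x_j)+n_h(j))$. By Cramer's rule there is, for each $j\in J$, some $b$ with
\[
\kappa_j\le\ord\sum_ha_h(x_j)(\pi_j\varpi^b)^{n_h(j)}\le\kappa_j+d.
\]
Replace $\pi_j$ by $\pi_j\varpi^b$ and $\rho$ by $\rho+d+\nu$. The new range \eqref{eq:range} lies inside the old one. In it, each summand varies by an element of valuation greater than $\kappa_j+d+\nu$, so $P_{i+1}U^{\nu+1}$ is constant. Finally, $\ord P_{i+1}$ is the value at $j$ of one of finitely many affine functions. Shrink $J$ so that it is always the same one.
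\end{proof}

\subsection{A uniform bound for the precision}
The integer $\rho$ in Lemma \ref{lem:move} depends on the sequence and on the field. We now obtain a bound which does not.

\begin{lem}\label{lem:precision}
In each setting there is a basic term $t\ge0$ over $\Lambda$ such that, in every steady structure of the setting,
\[
x'\sim_{t+1}x\ \Longrightarrow\ \Phi_\pi(x',v,\mu)=\Phi_\pi(x,v,\mu)\ \text{ for all }v.
\]
\end{lem}

\begin{proof}
Let $S$ be the set of all tuples
\[
\bigl(\rho,\ \mu,\ v,\ \ordalt a(x),\ \zeta(x),\ \zeta(x')\bigr)\quad\text{with }x'\sim_\rho x.
\]
It is $\cL_0$-definable by Corollary \ref{cor:closed}. Write its points as $(z,\xi)$, where $z\in\ZZ^d$ collects the integer coordinates. The difference $f(\zeta(x),v,\mu)-f(\zeta(x'),v,\mu)$ is a function $\Delta(z,\xi)$ of class $\cC_0$.

By (Q3) and Presburger quantifier elimination, there is a finite partition of $\ZZ^d$, independent of $(K,\pi)$ in the setting, with the following properties. Each part is the intersection of a rational polyhedron with a coset of some $N\ZZ^d$. For each $(K,\pi)$ and $\xi$, the fiber $S_\xi$ is a union of parts. On each part, $\Delta(\cdot,\xi)$ is a finite sum of functions $R(z)q^{\ell(z)}$, with $R$ a real polynomial and $\ell$ a rational linear form.

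Project one of these polyhedra to the coordinates $(\rho,\mu)$. There are two possibilities. Either one of the inequalities defining the image bounds $\rho$ from above by an affine function of $\mu$, or $(1,0)$ is a recession direction of the image. The recession cone of the image is the image of the recession cone. So in the second case the part is stable under adding some $w\in N\ZZ^d$ with $\mu(w)=0$ and $\rho(w)>0$. Let $t\ge0$ be a basic term dominating the finitely many upper bounds from the first case.

Now let $(K,\pi,\mu)$ be steady, with neighbourhood $\pi U^{\rho_0}$. Let $x'\sim_{t+1}x$, and let $(z,\xi)$ be the corresponding point of $S$ with $\rho=t+1$. The part containing $z$ is of the second kind, so $(z+jw,\xi)\in S$ for all $j\in\NN$. Choose witnesses $x_j,x'_j,v_j$ for these points. Then $\ordalt a(x_j)$ is affine in $j$, and $x_j'\sim_{\rho_j}x_j$ with $\rho_j\to\infty$. Lemma \ref{lem:move} and steadiness give, for infinitely many $j$,
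\[
\Phi_\pi(x_j,v_j,\mu)=\Phi_{\pi_j}(x_j,v_j,\mu)=\Phi_{\pi_j}(x'_j,v_j,\mu)=\Phi_\pi(x'_j,v_j,\mu).
\]
Thus $j\mapsto\Delta(z+jw,\xi)$ has infinitely many zeros in $\NN$. It has the form $\sum_iR_i(j)q^{b_ij}$ with distinct real $b_i$. If some $R_i$ were nonzero, one term would dominate for large $j$. So the function vanishes identically, and $j=0$ gives the lemma.
\end{proof}

\subsection{A definable choice}
With $t$ from Lemma \ref{lem:precision}, put
\[
E_x=\{\zeta(x')\mid x'\sim_{t+1}x\}\subset\ZZ^e\times\RR_\nu^e.
\]
In a steady structure, $\Phi_\pi(x,v,\mu)=f(\sigma,v,\mu)$ for every $\sigma\in E_x$. Let $\varphi(Y,\kappa,\sigma)$ be the $\cL_D(\Lambda)$-formula
\[
\exists x'\ \bigl(\rv_ta(x')=\kappa\ \wedge\ \rv_\nu Q(x',Y)=\sigma\bigr).
\]
By \eqref{eq:chain}, for $\sigma=(\gamma,\xi)$ we have
\begin{equation}\label{eq:E}
\sigma\in E_x\iff\varphi(\pi^\gamma,\rv_ta(x),\sigma).
\end{equation}
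By (Q1), $\varphi$ depends on $Y$ only through $\rv_{t_1}W(Y)$, for a basic term $t_1\ge0$ and a tuple $W$ of polynomials over $\ZZ$. By Corollary \ref{cor:closed}, the family $(E_x)_x$ is therefore $\cL_D(\Lambda)$-definable in each setting.

\begin{lem}\label{lem:choice}
In setting {\rm(U)} there is an $\cL_D(\Lambda)$-definable function $\sigma$ with $\sigma(x)\in E_x$ for all $x$.
\end{lem}

\begin{proof}
Here $\nu=0$. Put $\rho=t_1+1$. Let $A$ be an integer $e\times l$ matrix and $b\in\ZZ^l$, and write $y^A=(\prod_hy_h^{A_{ih}})_{i\le e}$. Call $\beta\in\ZZ^l$ \emph{$(A,b)$-good} for $x$ if $\rv_0Q(x,y^A)$ takes a single value, lying in $E_x$, on the set of $y$ with
\begin{equation}\label{eq:good}
\ord y_h=\beta_h,\qquad\ac_\rho y_h=1+b_h\pi^\rho\qquad(1\le h\le l).
\end{equation}
This is an $\cL_D(\Lambda)$-definable condition. We claim that there are finitely many pairs $(A,b)$ such that, for large $p$, every $x$ has a good $\beta$ for one of them. Given this, take the first such pair and the least good $\beta$ in a definable well-ordering of $\ZZ^l$, and let $\sigma(x)$ be the corresponding value.

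By compactness, it suffices to find a pair and a good $\beta$ for a point $x$ in an ultraproduct of structures with $p\to\infty$. This is a henselian field of residue characteristic zero, with value group $\Gamma$ and a cross-section $s$. Let $\Sigma$ be the set of all cross-sections $s'$ such that $s'/s$ takes values in $U^\rho$. The maps $\rv$ remain those of the ultraproduct. Define $\gamma_1,\dots,\gamma_e\in\Gamma$ recursively by
\[
\gamma_i=\min_{s'\in\Sigma}\ord Q_i\bigl(x,s'(\gamma_1),\dots,s'(\gamma_{i-1})\bigr),
\]
or $\gamma_i=0$ if all these values of $Q_i$ are zero.

To see that the minimum exists, let $\beta_1,\dots,\beta_l$ be a basis of any finitely generated subgroup of $\Gamma$ containing $\gamma_1,\dots,\gamma_{i-1}$. The group $U^\rho$ is divisible, so homomorphisms from this subgroup to $U^\rho$ extend to $\Gamma$. Hence $s'(\beta)$ runs through all tuples
\[
y_h=s(\beta_h)\bigl(1+s(\rho)z_h\bigr),\qquad z\in\cO^l.
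\]
Up to a factor in $U^\rho$, the value of $Q_i$ is a polynomial $\widetilde Q_i(z)$. Suppose $\widetilde Q_i\ne0$. Since the residue field is infinite, its least valuation on $\cO^l$ is the least valuation of its coefficients. This is attained when the residue $\bar z$ lies outside a hypersurface, and then $\rv_0\widetilde Q_i(z)$ depends only on $\bar z$.

Now take for $\beta$ a basis of the group generated by all the $\gamma_i$, and write $\gamma=A\beta$. As the residue characteristic is zero, some $b\in\ZZ^l$ lies outside all these hypersurfaces. For $y$ as in \eqref{eq:good} we have $\bar z=b$ and $y^A=s'(\gamma)$ for some $s'\in\Sigma$. So $\sigma=\rv_0Q(x,y^A)$ is independent of $y$, and its integer part is $\gamma$. Moreover $\varphi(s'(\gamma),\rv_ta(x),\sigma)$ holds, with witness $x$.

Each entry of $W(s'(\gamma))$ is a sum $\sum n_\delta s'(\delta)$ over distinct $\delta\in\Gamma$, with integers $n_\delta$ that do not depend on $s'$. Nonzero integers are units, so there is no cancellation, and $\rv_{t_1}W(s'(\gamma))=\rv_{t_1}W(s(\gamma))$. Therefore $\varphi(s(\gamma),\rv_ta(x),\sigma)$ holds. By \eqref{eq:E} we have $\sigma\in E_x$, and $\beta$ is good.
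\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
In setting (U), take $f(\sigma(x),v,\mu)$ with $\sigma$ from Lemma \ref{lem:choice}. In setting (F), let $\gamma(x)$ be the least element of the projection of $E_x$ to $\ZZ^e$, in a definable well-ordering. Take the average of $f((\gamma(x),\xi),v,\mu)$ over the $\xi$ with $(\gamma(x),\xi)\in E_x$. Since $\RR_\nu$ is a fixed finite ring, the number of these $\xi$ is a bounded definable function, so the average is of class $\cC_\Lambda$.
\end{proof}

\section{Transfer, image and inversion: proofs}\label{sec:proofs}

\subsection{Depths and transfer}
In both proofs of this subsection we extend by zero and assume that $X$ is a product of sorts.

\begin{proof}[Proof of Theorem \ref{thm:elim}]
Let $\Phi$ be the kernel of $H$. All its residue ring coordinates lie in sorts over $\Lambda$. By Proposition \ref{prop:normal}, its lift has the form studied in Section \ref{sec:unif}, with $\lambda$ among the variables $v$. If $\bK$ satisfies the hypothesis of the theorem, it is steady, by the last assertion of Lemma \ref{lem:kernel}.

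Proposition \ref{prop:descent} gives a function of class $\cC_\Lambda$ which equals the lift in all such $\bK$. Apply Lemma \ref{lem:balls}, with $c=0$ and $\delta=0$, to each lifted coordinate in turn. This gives a function in $\cC_\Lambda(X\times\ZZ^n\times\VF\times\RR_\bt)$ which equals $\Phi$ in these structures, and so is balanced there. Lemma \ref{lem:restore} turns it into $H^\flat$ with $H=H^\flat$ in $\bK$. Both sides are unchanged near $\bK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
After clearing denominators, $G$ is a Laurent polynomial in $T$. Its coefficient of $T^j$ is a function $H\in\cE_\Lambda(X\times\ZZ^n)$. By Lemma \ref{lem:kernel}, $G$ vanishes identically if and only if the kernel of $H$ does. By Proposition \ref{prop:normal}, this means that $f(\sigma,v,\mu)=0$ for all $v\in\ZZ^s$ and all $\sigma\in\zeta(K^r)$, for a fixed chain map $\zeta$ and a fixed $f$ of class $\cC_0$. For large $p$, the set $\zeta(K^r)$ is $\cL_0$-definable by Corollary \ref{cor:closed}. By (Q3), both this set and $f$ then depend only on $k_K$.
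\end{proof}

\subsection{The image}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Obtain $G_0$ from $G$ by making $\chi_t$ trivial whenever $t$ is neither over $\Lambda$ nor one of the $\lambda_i$. Obtain $G_i$ from $G_0$ by substituting $\lambda_i+1$ for $\lambda_i$ and using the inflation of $\chi_{\lambda_i}$ to $\RR_{\lambda_i+1}$ as the $i$-th character. These functions lie in $\CM{\Lambda'}(Y)$. In a given structure, $G$ depends on the Mellin variables only through $\omega$ if and only if
\begin{equation}\label{eq:compat}
G=G_0=G_1=\dots=G_n\quad\text{for all }\lambda\in\NN^n.
\end{equation}

For $\lambda\in\NN^n$, let $H(y,x)$ be the average of $G_0\cdot\omega(x)^{-1}$ over $T\in(S^1)^n$ and over $\chi_{\lambda_1},\dots,\chi_{\lambda_n}$. Put $H=0$ for other $\lambda$. We check that $H$ is of class $\cE_{\Lambda'}$. On $(S^1)^n$ we have
\[
\prod_{i=1}^d\frac1{1-q^{a_i}T^{b_i}}=\sum_{j\in\ZZ^n}c(j)T^j,\qquad c(j)=\sum_{k\in\NN^d,\ \sum k_ib_i=j}q^{\sum k_ia_i},
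\]
and $c$ is of class $\cC_0$ by (Q4). Multiply this product by a sum \eqref{eq:gen} in which each $\chi_{\lambda_i}$ occurs once, with argument $h_i$. Averaging against $\omega(x)^{-1}$ replaces $\chi_{\lambda_i}(h_i)$ by the condition $h_i=\ac_{\lambda_i}x_i$, and it replaces the factors involving $T$ by $c(\ord x-\gamma)$. So $H$ is of class $\cE_{\Lambda'}$, and it involves $\chi_t$ only for $t$ over $\Lambda$. Take $H^\flat$ from Theorem \ref{thm:elim} and put
\[
B(y,x,m)=H^\flat(y,x,m,\dots,m).
\]

Let $(*)$ be the conjunction of \eqref{eq:compat} and the identity $H=H^\flat$. Assume (a). Then $H$ is the average of $\widehat G(\omega)\omega(x)^{-1}$ over the characters trivial on $\prod_iU^{\lambda_i+1}$. This is the same in all structures near $\bK$. By Theorem \ref{thm:elim}, $(*)$ holds near $\bK$.

Assume next that $(*)$ holds near $\bK$. In each of these structures, $G$ is a function on $\Omega$ which is real analytic on every component. So it is the Mellin transform of a distribution, and by \eqref{eq:inv} this distribution is given by $B$. This proves (b), which clearly implies (c). A family of class $\cE_\Lambda$ is the same in all structures near $\bK$, so (c) implies (a).

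In setting (U), Theorem \ref{thm:transfer} for the depths $\Lambda'$ shows that the validity of $(*)$ in $(K,\pi,\mu)$ depends only on $k_K$ and $\mu$. This gives the last assertion.
\end{proof}

\subsection{Inversion}
It remains to show that the distribution has a density of class $\cE_\Lambda$ outside a hypersurface. Generic smoothness of motivic distributions is known in the frameworks of \cite{HK,CHLR,AC}. We give a direct argument for the present class.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Write $B$ in terms of generators. Consider the sets $Z$, the graphs of the functions $\alpha_i,\beta,h_i$, and the preimages of the graphs of the functions $g$. Their fibers over $(y,x)$ determine $m\mapsto B(y,x,m)$. Each fiber has at most one valued field coordinate $w$, and is invariant under translating $w$ by $\cM$. By (Q1), membership depends on $x$ and $w$ only through some $\rv_tP(y,x,w)$.

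Fix a structure and $y$, and discard the $P_i(y,\cdot,\cdot)$ that are zero. Let $d_i$ be the degrees in $w$ of the others, and let $D(x)$ be the product of their leading coefficients in $w$. Suppose $D(x)\ne0$. Choose representatives $w$ for $K/\cM$ that avoid the roots of the $P_i(y,x,\cdot)$. Only finitely many of them lie in any bounded set, so for some $\varepsilon>0$,
\[
|P_i(y,x,w)|\ge\varepsilon\max(1,|w|)^{d_i}\quad\text{for all representatives }w.
\]
For $x'$ close enough to $x$, it follows that $\rv_tP(y,x',w)=\rv_tP(y,x,w)$ for all representatives. Hence the fibers over $(y,x')$ and $(y,x)$ coincide.

Let $m_0(y,x)$ be the least $m\ge0$ such that the fibers are constant on $xV_m$, or $0$ if there is no such $m$. This is a definable function, so
\[
F(y,x)=q^{n(m_0(y,x)+1)}B(y,x,m_0(y,x))
\]
is of class $\cE_\Lambda$. Suppose that $G$ is intrinsic, with distribution $\Theta$, and that $D(x)\neq0$. For $m\ge m_0$, all cosets of $V_m$ in $xV_{m_0}$ have the same mass. So on $xV_{m_0}$ the distribution $\Theta$ is the constant $F(y,x)$ times $d^\times x$. With \eqref{eq:inv} this proves (1).

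In case (2), let $F_1$ be the given $L^1$ function. In case (3), let $F_1$ be the inverse Plancherel transform of $\widehat G$. In both cases the integral of $F_1$ over $xV_m$ is $\int_{\Omega_m}\widehat G(\omega)\omega(x)^{-1}d\omega$, so $\Theta=F_1d^\times x$. The zero set of $D$ has measure zero. By (1), $F=F_1$ almost everywhere.
\end{proof}

\subsection{Some perspectives}
Example \ref{ex:2} uses a function which fails to be intrinsic at one uniformizer. If $G$ is intrinsic at every structure of characteristic zero, we do not know whether a single $B$ serves for all $p$-adic fields. It would also be interesting to lift Theorem \ref{thm:image} to the Grothendieck rings of \cite{CLNV}. This would first require a formal counterpart of changing the uniformizer.

\end{document}
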